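\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\dint}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Simulation of Bessel hitting times in non integer dimension:\\ a short proof of the Deaconu--Herrmann theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we return to the algorithm of Deaconu and Herrmann \cite{DH17} for the time at which a Bessel process of real dimension $\delta\ge1$ reaches a given level. They proved that, with tolerance $\varepsilon$, it stops after $O(|\log\varepsilon|)$ steps on average and that its outcome converges in distribution to the hitting time. We give a short proof of this theorem. During one step the Bessel process stays above a one-dimensional Brownian motion, and the symmetry of the latter makes the square root of the distance to the level contract in mean. No exit time distribution is needed. The argument also gives a geometric tail for the number of steps, and an error of at most $\varepsilon/\delta$ on $1$-Lipschitz test functions.
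\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the analysis of an algorithm which simulates Bessel hitting times. These times occur in finance, through the Cox--Ingersoll--Ross model, and in models of neuronal firing. Their laws involve Bessel functions and are awkward to sample directly.

Deaconu and Herrmann approached them by a walk on moving spheres, first for integer dimensions \cite{DH13} and then for every real $\delta\ge1$ \cite{DH17}. Each step of the second algorithm, called (NI), runs a Brownian motion of dimension $\lfloor\delta\rfloor$ and a Bessel process of dimension $\delta-\lfloor\delta\rfloor$ until one of them meets a curved boundary. Theorem 6.2 of \cite{DH17} states that the mean number of steps is $O(|\log\varepsilon|)$ and that the outcome converges in distribution. (All references to \cite{DH17} are to the arXiv version.) Its proof starts from the densities of the two exit times, found by the method of images. It splits the transition operator according to which process exits first, expands both parts by Taylor's formula, evaluates the resulting moments term by term, and applies a comparison theorem of potential theory. The convergence then comes from a concatenation of paths and a comparison with reflected Brownian motion.

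For the classical walk on spheres of Muller \cite{Muller}, the logarithmic bound in convex domains goes back to Motoo \cite{Motoo}; both compare the domain with a tangent half-space. Kyprianou, Osojnik and Shardlow \cite[Section 2]{KOS} gave a short proof based on the square root of the distance to the tangent hyperplane, and Beznea et al.\ \cite{BCLPZ} obtained geometric bounds of the same form as \eqref{eq:tail} below. We borrow the square root from these works. They concern Brownian motion and fixed spheres, so their results do not cover (NI), and we do not use them.

Our observation is that the half-space comparison survives in non integer dimension, although there is no longer an ambient Euclidean space. It becomes the pathwise inequality \eqref{eq:key}, in which the fractional part does not appear. It is then irrelevant which process exits first, and the only moment to compute is given by Wald's identity. For the convergence we use the usual mean value argument for walks on spheres, here in space and time. Apart from the additivity of squared Bessel processes, on which the algorithm itself is built, the proof uses only textbook facts.

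Sections \ref{sec:bessel} and \ref{sec:add} collect these facts. Section \ref{sec:prelim} describes one step of the walk. Section \ref{sec:algo} contains the algorithm, the theorem and its proof. Section \ref{sec:dim}, which the proof does not need, estimates the constant in terms of the dimension.

\section{Research topic: Bessel hitting times}
\label{sec:bessel}

For $\delta\ge0$ and $x\ge0$, the Bessel process $X$ of dimension $\delta$ starting from $x$ is the square root of the unique non-negative solution of
\[
Q_t=x^2+\delta t+2\int_0^t\sqrt{Q_s}\,\dint W_s ,
\]
where $W$ is a linear Brownian motion. We use the following properties, see \cite[Chapter XI, \S1]{RY}.
\begin{enumerate}
\item $X$ is a Feller process with continuous paths.
\item If $x=0$ and $r>0$, then $(r^{-1}X_{r^2t})_{t\ge0}$ has the law of $X$. If moreover $\delta=0$, then $X\equiv0$.
\item The norm of a Brownian motion in $\mathbb{R}^d$ is a Bessel process of dimension $d$.
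\end{enumerate}
From now on $\delta\ge1$ and $L>0$ are fixed, $\tau_L=\inf\{t\ge0:X_t=L\}$, and $\E_x$ indicates the starting point $x\in[0,L)$. The local martingale $X_t^2-\delta t$, stopped at $\tau_L$, is bounded on bounded time intervals. Hence $\delta\,\E_x[t\wedge\tau_L]=\E_x[X^2_{t\wedge\tau_L}]-x^2\le L^2-x^2$, and letting $t\to\infty$ gives
\begin{equation}
\label{eq:mean}
\E_x[\tau_L]\le\frac{L^2-x^2}{\delta}.
\end{equation}

\section{Additivity of squared Bessel processes}
\label{sec:add}

\begin{proposition}[Shiga and Watanabe \cite{SW}]
\label{prop:add}
If $X$ and $X'$ are independent Bessel processes of dimensions $k,k'\ge0$, with any starting points, then $(X^2+X'^2)^{1/2}$ is a Bessel process of dimension $k+k'$.
\end{proposition}

Write $d=\lfloor\delta\rfloor\ge1$ and $\delta'=\delta-d$. Let $B=(B^1,\dots,B^d)$ be a Brownian motion in $\mathbb{R}^d$ and $Y$ an independent Bessel process of dimension $\delta'$, both starting from $0$. Let $(\mathcal{F}_t)$ be their usual augmented filtration, and $e_1=(1,0,\dots,0)$. By Proposition \ref{prop:add},
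\[
Z^x_t=\big(\Vert xe_1+B_t\Vert^2+Y_t^2\big)^{1/2}
\]
is a Bessel process of dimension $\delta$ starting from $x$. The same proposition and the strong Markov property of the pair $(B,Y)$ give:

\medskip\noindent
\textbf{(M)} If $\sigma$ is a bounded stopping time then, given $\mathcal{F}_\sigma$, the process $(Z^x_{\sigma+t})_{t\ge0}$ is a Bessel process of dimension $\delta$ starting from $Z^x_\sigma$.

\medskip\noindent
Keeping only the first coordinate in the definition of $Z^x$, we obtain the inequality on which the proof rests:
\begin{equation}
\label{eq:key}
Z^x_t\ge x+B^1_t,\qquad t\ge0 .
\end{equation}

\section{Notations and preliminary estimates}
\label{sec:prelim}

For $k,r>0$ consider the curved boundary
\[
\psi_{k,r}(t)=\sqrt{k\,t\log(er^2/t)},\qquad 0<t\le er^2 .
\]
It vanishes at $t=er^2$, and its maximum is $\sqrt{k}\,r$, reached at $t=r^2$. Set
\[
\sigma^{(1)}_r=\inf\{t>0:\Vert B_t\Vert\ge\psi_{d,r}(t)\},\qquad
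\sigma^{(2)}_r=\inf\{t>0:Y_t\ge\psi_{\delta',r}(t)\},\qquad
\sigma_r=\sigma^{(1)}_r\wedge\sigma^{(2)}_r .
\]
When $\delta$ is an integer there is no second process: $Y\equiv0$ and $\sigma_r=\sigma_r^{(1)}$. In all cases $\sigma_r$ is a stopping time bounded by $er^2$, and
\begin{equation}
\label{eq:box}
\Vert B_t\Vert\le\sqrt{d}\,r\quad\mbox{and}\quad Y_t\le\sqrt{\delta'}\,r\qquad\mbox{for }t\le\sigma_r .
\end{equation}
The constant $m_\delta:=\E[\sigma_1]\le e$ depends only on $\delta$.

\begin{proposition}
\label{prop:sym}
We have $m_\delta>0$. For every $r>0$ the variable $B^1_{\sigma_r}$ is symmetric, and $\E[(B^1_{\sigma_r})^2]=m_\delta r^2$.
\end{proposition}

\begin{proof}
Since $\delta'<1$, Proposition \ref{prop:add} allows us to realize $Y$ below a Bessel process of dimension $1$, that is, a reflected Brownian motion. By the law of the iterated logarithm, $\Vert B_t\Vert^2$ and $Y_t^2$ are therefore almost surely $o(t\log(1/t))$ as $t\to0$. Thus $\sigma_1>0$ almost surely, and $m_\delta>0$.

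Replacing $B$ by $-B$ changes neither $\sigma_r$ nor the law of $(B,Y)$, which gives the symmetry. Wald's identity gives $\E[(B^1_{\sigma_r})^2]=\E[\sigma_r]$. Finally $\psi_{k,r}(r^2t)=r\psi_{k,1}(t)$, so by scaling $\sigma_r$ has the law of $r^2\sigma_1$.
\end{proof}

Fix $\gamma\in(0,1)$. For $x\in[0,L)$, the size $r=r(x)$ of a step from $x$ is the positive solution of
\begin{equation}
\label{eq:radius}
(x+\sqrt{d}\,r)^2+\delta'r^2=(1-\gamma)x^2+\gamma L^2 ,
\end{equation}
that is,
\begin{equation}
\label{eq:explicit}
r(x)=\frac{\gamma(L^2-x^2)}{\sqrt{(d-\delta\gamma)x^2+\delta\gamma L^2}+\sqrt{d}\,x}.
\end{equation}

\begin{proposition}
\label{prop:radius}
Let $x\in[0,L)$ and $r=r(x)$. Then $Z^x_t<L$ for all $t\le\sigma_r$, and
\[
\frac{\gamma(L-x)}{\sqrt{\delta}}\le r\le\frac{L-x}{\sqrt{d}} .
\]
\end{proposition}

\begin{proof}
The right-hand side of \eqref{eq:radius} is less than $L^2$. This gives the upper bound on $r$ and, by \eqref{eq:box}, the first assertion. For the lower bound, $\delta=d+\delta'$ and the convexity of the square give
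\[
(x+\sqrt{\delta}\,r)^2\ge(x+\sqrt{d}\,r)^2+\delta'r^2=(1-\gamma)x^2+\gamma L^2\ge\big(x+\gamma(L-x)\big)^2 .\qedhere
\]
\end{proof}

\section{Algorithm for approximating the hitting time}
\label{sec:algo}

We state the algorithm of \cite{DH17} in the above notation. We allow any starting point $x_0\in[0,L)$; the walk in \cite{DH17} starts from $0$.

\medskip
\noindent\rule{\textwidth}{0.4pt}\\
\textbf{Algorithm (NI).}\\
\textbf{Initialization:} $\Theta_0=0$ and $M(0)=x_0$.\\
\textbf{Step $n\ge1$:} Put $x=M(n-1)$ and take a new copy of $(B,Y)$, independent of the past. With $\sigma=\sigma_{r(x)}$, set
\[
M(n)=Z^x_\sigma,\qquad\Theta_n=\Theta_{n-1}+\sigma .
\]
\textbf{Outcome:} the number of steps $N^\varepsilon=\inf\{n\ge0:L^2-M(n)^2\le\varepsilon\}$ and the time $\Theta_{N^\varepsilon}$.\\
\rule{\textwidth}{0.4pt}

\medskip
By Proposition \ref{prop:radius} the walk stays in $[0,L)$. For the analysis we let it continue after $N^\varepsilon$, so that the Markov chain $(\Theta_n,M(n))_{n\ge0}$ does not depend on $\varepsilon$.

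\begin{rem}
\label{rem:dict}
In \cite{DH17} the boundary $\psi_{k,r}$ is indexed by $a=2^{k/2-1}\Gamma(k/2)(\sqrt{e}\,r)^k$. For $k=d$ and $r=r(x)$ this is the parameter $I(\delta,x)$ of formula (6.1) there. Using the same $r$ for both boundaries is the condition $s_1=s_2$, which is stated in Step 2 of the proof in \cite{DH17} and used from then on.

The printed formula (6.2) for the second parameter has $\delta'$ in place of $d$ in the denominator of \eqref{eq:explicit}. We read this as a misprint. For $x>0$ it would give the second boundary a size $\tilde r>r$, contrary to $s_1=s_2$. At time $r^2$ the boundaries would then allow $(Z^x)^2$ to exceed the right-hand side of \eqref{eq:radius} by $2\delta'r^2\log(\tilde r/r)$, contrary to the requirement (6.4) of the algorithm. Remark \ref{rem:literal} says what the proof gives under the literal reading.
\end{rem}

As in \cite{DH17}, the notation $C_\delta$, $\varepsilon_0$ leaves out the dependence on the fixed parameters $\gamma$ and $L$.

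\begin{thm}
\label{thm:algo}
Let $\delta\ge1$, $0<\varepsilon\le L^2$ and $\kappa=\gamma^2m_\delta/(8\delta)$.
\begin{enumerate}
\item[\rm(i)] For all $n\ge0$,
\begin{equation}
\label{eq:tail}
\PP(N^\varepsilon>n)\le\sqrt{2L^2/\varepsilon}\;e^{-\kappa n}.
\end{equation}
The number $N^\varepsilon$ is almost surely finite and, with $C_\delta=1/\kappa$ and $\varepsilon_0=\min\{L^2,(2e^4L^2)^{-1}\}$,
\[
\E[N^\varepsilon]\le C_\delta|\log\varepsilon|\qquad\mbox{for all }\varepsilon\le\varepsilon_0 .
\]
\item[\rm(ii)] For every bounded $1$-Lipschitz function $f:\mathbb{R}_+\to\mathbb{R}$,
\[
\big|\E_{x_0}[f(\tau_L)]-\E[f(\Theta_{N^\varepsilon})]\big|\le\varepsilon/\delta .
\]
In particular $\Theta_{N^\varepsilon}$ converges in distribution to $\tau_L$ as $\varepsilon\to0$.
\end{enumerate}
\end{thm}

\begin{proof}
For $x\in[0,L)$ we write $r=r(x)$ and $\sigma=\sigma_r$.

\medskip\noindent
\textbf{Step 1. Contraction in one step.}
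Let $U=B^1_\sigma/(L-x)$. By \eqref{eq:box} and Propositions \ref{prop:sym} and \ref{prop:radius}, $U$ is symmetric, $|U|\le1$, and $\E[U^2]=m_\delta r^2/(L-x)^2\ge8\kappa$. By \eqref{eq:key},
\[
0<L-Z^x_\sigma\le(L-x)(1-U).
\]
For $|u|\le1$ we have $\frac12(\sqrt{1-u}+\sqrt{1+u})\le1-u^2/8$, because the square of the left-hand side is $\frac12(1+\sqrt{1-u^2})\le1-u^2/4$. By symmetry, $\E\sqrt{1-U}\le1-\E[U^2]/8\le e^{-\kappa}$. Therefore
\begin{equation}
\label{eq:contract}
\E\sqrt{L-Z^x_\sigma}\le e^{-\kappa}\sqrt{L-x}.
\end{equation}

\medskip\noindent
\textbf{Step 2. The number of steps.}
Iterating \eqref{eq:contract} gives $\E\sqrt{L-M(n)}\le\sqrt{L}\,e^{-\kappa n}$. On the event $\{N^\varepsilon>n\}$ we have $\varepsilon<L^2-M(n)^2\le2L(L-M(n))$, so Markov's inequality yields \eqref{eq:tail}. With $A=\sqrt{2L^2/\varepsilon}\ge1$, it follows that
\[
\E[N^\varepsilon]=\sum_{n\ge0}\PP(N^\varepsilon>n)\le1+\int_0^\infty\min(1,Ae^{-\kappa t})\,\dint t=1+\frac{1+\log A}{\kappa}\le\frac{2+\log A}{\kappa},
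\]
since $0<\kappa<1$. In particular $N^\varepsilon$ is almost surely finite. If $\varepsilon\le\varepsilon_0$ then $e^2A\le1/\varepsilon$, and (i) is proved.

\medskip\noindent
\textbf{Step 3. Convergence of the outcome.}
Let $h(t,x)=\E_x[f(t+\tau_L)]$. By \eqref{eq:mean},
\begin{equation}
\label{eq:close}
|h(t,x)-f(t)|\le(L^2-x^2)/\delta .
\end{equation}
Since $Z^x<L$ on $[0,\sigma]$, the hitting time of $L$ by $Z^x$ is $\sigma$ plus the hitting time of $L$ by $Z^x_{\sigma+\cdot}$. Property (M) thus gives
\[
h(t,x)=\E[h(t+\sigma,Z^x_\sigma)].
\]
In other words, $h(\Theta_n,M(n))$ is a bounded martingale. Stopping it at the finite time $N^\varepsilon$, we get
\[
\E_{x_0}[f(\tau_L)]=h(0,x_0)=\E\big[h(\Theta_{N^\varepsilon},M(N^\varepsilon))\big].
\]
By \eqref{eq:close} and $L^2-M(N^\varepsilon)^2\le\varepsilon$, the right-hand side is within $\varepsilon/\delta$ of $\E[f(\Theta_{N^\varepsilon})]$. Bounded Lipschitz functions determine convergence in distribution, so (ii) is proved.
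\end{proof}

\begin{rem}
\label{rem:literal}
Suppose that the second boundary is given a size $\tilde r(x)\ge r(x)$, as in the printed formula of Remark \ref{rem:dict}, and that the walk is frozen if it lands in $[L,\infty)$. Then $\sigma$ can only increase, so $U$ is still symmetric and bounded by $1$, and $\E[U^2]=\E[\sigma]/(L-x)^2\ge8\kappa$. Steps 1 and 2 apply to $(L-M(n))^+$ and give (i) unchanged. Step 3 gives (ii) whenever the steps stay below $L$, as (NI) requires.
\end{rem}

\section{Number of steps versus the dimension}
\label{sec:dim}

The simulations in \cite[Section 7]{DH17} show that the number of steps grows with $d$ and becomes very large when $\delta'$ is small. We can quantify this by estimating $m_\delta$. Here, and only here, we use the law of the exit times \cite[Proposition 5.1]{DH17}. After a change of variable it reads as follows: if $\sigma$ is the time at which a Bessel process of dimension $k>0$ starting from $0$ meets $\psi_{k,1}$, then $\log(e/\sigma)$ has the Gamma distribution with shape $k/2+1$ and rate $k/2$.

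\begin{proposition}
Let $\delta>1$ be non integer. Then $C_\delta\le72e\,\delta/(\gamma^2\delta')$. Conversely, for $x_0=0$ and $0<\varepsilon\le L^2$,
\[
\E[N^\varepsilon]\ge\frac{2(1-\varepsilon/L^2)}{e\gamma\,\delta'} .
\]
\end{proposition}

\begin{proof}
The Gamma law gives $\E[\sigma]=e(1+2/k)^{-k/2-1}$, which lies between $k/(k+2)$ and $ek/2$. As in \cite[Section 2]{DH21}, we bound a minimum from below by a product: $\sigma_1^{(1)}\sigma_1^{(2)}/e\le\sigma_1\le\sigma_1^{(2)}$. By independence,
\[
\frac{\delta'}{9e}\le m_\delta\le\frac{e\delta'}{2},
\]
and the bound on $C_\delta$ follows.

For the converse, let $r=r(x)$. Optional stopping of $(Z^x_t)^2-\delta t$ and \eqref{eq:radius} give $\E[(Z^x_{\sigma_r})^2]-x^2=\delta r^2m_\delta\le\gamma L^2m_\delta$. Summing over the steps up to the integrable time $N^\varepsilon$, we obtain
\[
L^2-\varepsilon\le\E[M(N^\varepsilon)^2]\le\gamma L^2m_\delta\,\E[N^\varepsilon].\qedhere
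\]
\end{proof}

Thus, for $x_0=0$ and fixed $d$, $\gamma$, $L$ and small $\varepsilon$, the mean number of steps is of exact order $1/\delta'$ as $\delta'\to0$.

\end{document}
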